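\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rP}{\mathrm P}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\med}{med}

\begin{document}

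\title[Positively associated conductances]{Diffusion among positively associated conductances without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random walks on $\Z^d$, $d\ge2$, among positive ergodic conductances satisfying the FKG inequality. If the two-point correlations decay like $|x|^{-\gamma}$ with $\gamma>2(d-1)$, we prove a quenched invariance principle and a Gaussian lower bound on the heat kernel, with no moment condition on the conductances or their inverses. If the conductances have finite mean, $\gamma>2$ suffices. Both exponents are optimal for the invariance principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model}
Let $d\geq2$ and let $E_d$ be the set of nearest-neighbour edges of $\Z^d$. An environment is an element $\om$ of $\Omega=(0,\infty)^{E_d}$, and $\om(e)$ is the conductance of $e$. The shifts act by $(\tau_z\om)(x,y)=\om(x+z,y+z)$. A measurable function $g$ on $\Omega$ is identified with the field $g(x)=g(\tau_x\om)$, and such fields are called \emph{stationary}. We fix a law $\PP$ on $\Omega$, with expectation $\EE$, and a stationary \emph{speed measure} $\theta$.

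\begin{assumption}[Stationarity and ergodicity]\label{asm:erg}
The law $\PP$ is invariant and ergodic under $(\tau_z)_{z\in\Z^d}$. Moreover, $\theta>0$ and $\EE[\theta]<\infty$.
\end{assumption}

The \emph{random conductance model} is the minimal Markov chain $X$ with generator
\[
(\cL f)(x)=\frac1{\theta(x)}\sum_{y\sim x}\om(x,y)\big(f(y)-f(x)\big).
\]
The choice $\theta=1$ gives the variable speed random walk (VSRW). The choice $\theta(x)=\mu(x):=\sum_{y\sim x}\om(x,y)$ gives the constant speed random walk (CSRW), which is admissible when the conductances have finite mean. We write $\rP^\om_x$ for the law of the walk started at $x$, and
\[
p^\om(t,x,y)=\frac{\rP^\om_x[X_t=y]}{\theta(y)}
\]
for its heat kernel, which is symmetric in $x$ and $y$.

\subsection{Main Results}
Diffusive behaviour of $X$ has been established under two kinds of hypotheses; see the surveys \cite{Bi,An}. The first kind restricts the tails of the conductances. Gaussian bounds hold under uniform ellipticity \cite{De}. Quenched invariance principles \cite{ADS15,BS} and Gaussian upper bounds \cite{ADS16} hold for ergodic conductances with enough positive and negative moments. In a general ergodic environment the quenched invariance principle can fail \cite{BBT}.

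The second kind restricts the dependence. For i.i.d.\ conductances the quenched invariance principle needs no moments at all \cite{BP,Ma,BD,ABDH}. Invariance principles and Gaussian bounds also hold on percolation clusters, either independent \cite{Ba} or subject to decoupling inequalities with superpolynomially small errors \cite{PRS,Sa}.

The starting point of this paper is a theorem of Andres and Halberstam, which uses hypotheses of both kinds.

\begin{theorem}[\cite{AH}, under condition (A1) there]\label{thm:AH}
Let $\PP$ be stationary and ergodic and satisfy the FKG inequality. Suppose that for some $\gamma>d^2$ one has $\cov(f,f\circ\tau_x)\le C\|f\|_{L^2}^2|x|^{-\gamma}$ for all $x\ne0$ and all non-decreasing functions $f$ of the conductances at the origin. If $\om(e)$ and $1/\om(e)$ have sufficiently high moments, then the CSRW satisfies
\[
p^\om(t,x,y)\ge c\,t^{-d/2}\exp(-C|x-y|^2/t)\qquad\text{for }t\ge N(x)(1\vee|x-y|),
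\]
where $N(x)$ is a random constant with a polynomial tail.
\end{theorem}

We show that the correlation hypothesis alone forces diffusive behaviour, and we find the rate of decay at which it stops doing so. Write $|e-e'|$ for the Euclidean distance between the midpoints of two edges.

\begin{assumption}\label{asm:mix}
\emph{(i) FKG inequality.} Any two bounded non-decreasing functions of finitely many conductances have non-negative covariance.

\emph{(ii) Two-point decay.} There are $\gamma>0$ and $C_{\rm mix}<\infty$ such that, for all $s>0$ and $e\ne e'$,
\[
\cov\big(\one_{\{\om(e)\le s\}},\one_{\{\om(e')\le s\}}\big)\le C_{\rm mix}|e-e'|^{-\gamma}.
\]
\end{assumption}

This assumption is unchanged if a strictly increasing function is applied to all conductances, so it says nothing about their tails. We work under one of the following conditions.
\begin{enumerate}
\item[(H1)] Assumptions \ref{asm:erg} and \ref{asm:mix} hold with $\gamma>2(d-1)$.
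\item[(H2)] Assumptions \ref{asm:erg} and \ref{asm:mix} hold with $\gamma>2$, and $\EE[\om(e)]<\infty$ for all $e$.
\end{enumerate}
The correlation hypothesis of Theorem~\ref{thm:AH} implies Assumption~\ref{asm:mix} with $\gamma>d^2>2(d-1)$. To see this, apply it to $f=\sum_{y\sim0}\one_{\{\om(0,y)>s\}}$ and note that all covariances in the expansion are non-negative.

The letters $c,C$ denote deterministic positive constants whose values may change from line to line. They may depend on $d$, $\PP$ and $\theta$.

\begin{theorem}\label{thm:qip}
Suppose that \emph{(H1)} or \emph{(H2)} holds. Then, for $\PP$-a.e.\ $\om$, the walk does not explode, and under $\rP_0^\om$ the process $(n^{-1}X_{n^2t})_{t\ge0}$ converges in law to a Brownian motion with a deterministic, non-degenerate covariance matrix.
\end{theorem}

\begin{theorem}\label{thm:hk}
Suppose that \emph{(H1)} or \emph{(H2)} holds. There are $c_1,c_2\in(0,\infty)$ and a finite stationary field $N$ such that, for $\PP$-a.e.\ $\om$, all $x,y\in\Z^d$ and all $t\ge N(x)\vee N(y)$,
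\begin{equation}\label{eq:hk}
p^\om(t,x,y)\ge c_1t^{-d/2}\exp\big(-c_2|x-y|^2/t\big).
\end{equation}
\end{theorem}

\begin{remark}
(i) No matching upper bound holds in this generality. It already fails for bounded i.i.d.\ conductances in $d\ge5$, see \cite{BBHK}.

(ii) Unlike Theorem~\ref{thm:AH}, Theorem~\ref{thm:hk} gives no tail bound on $N$, and it requires $t\ge N(y)$. Our hypotheses allow either endpoint to lie in an arbitrarily deep trap. On the other hand, no relation between $t$ and $|x-y|$ is needed.
\end{remark}

For $d\ge3$ we obtain the corresponding estimates on the Green kernel $g^\om(x,y)=\int_0^\infty p^\om(t,x,y)\,dt$.

\begin{corollary}\label{cor:green}
Let $d\ge3$ and suppose that \emph{(H1)} or \emph{(H2)} holds. Then, $\PP$-a.s., $g^\om(x,y)\ge c|x-y|^{2-d}$ whenever $x\neq y$ and $|x-y|^2\ge N(x)\vee N(y)$. Moreover, $\EE[g^\om(x,y)]\ge c|x-y|^{2-d}$ for all $x\ne y$.
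\end{corollary}

Neither of the strict inequalities $\gamma>2$ and $\gamma>2(d-1)$ can be relaxed to an equality. In $d=2$ they coincide.

\begin{theorem}\label{thm:sharp}
\emph{(i)} For every $d\ge2$ there is an ergodic law satisfying Assumption~\ref{asm:mix} with $\gamma=2$, with $\om(e)\le1$ and $\EE[\om(e)^{-q}]<\infty$ for all $q<1$, for which Theorems \ref{thm:qip} and \ref{thm:hk} both fail, whatever the speed measure.

\emph{(ii)} For every $d\ge3$ there is an ergodic law satisfying Assumption~\ref{asm:mix} with $\gamma=2(d-1)$, with $\om(e)\ge1$, for which the rescaled VSRW is not tight under the annealed measure. In particular, Theorem~\ref{thm:qip} fails.
\end{theorem}

\begin{example}[Conductances defined by Poisson grains]
Let $n(e)$ be the number of sets in a stationary Poisson process of closed subsets of $\R^d$ that meet $e$. Put $\om(e)=h(n(e))$ for an arbitrary monotone $h>0$. The FKG inequality holds by \cite[Theorem~20.4]{LP}. The covariance in Assumption~\ref{asm:mix} is at most the mean number of sets meeting both $e$ and $e'$. Thus (H1) holds for balls whose radii have a moment of order greater than $3d-2$. For Poisson cylinders $\gamma=d-1$, so (H2) holds in $d\ge4$ as soon as $\om(e)$ is integrable.
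\end{example}

\subsection{The Method}
Two structures can destroy diffusion: a \emph{wall} of very small conductances and a \emph{wire} of very large ones. In a box of side $n$ a wall uses $n^{d-1}$ edges and a wire uses $n$. The numbers of exceptional edges in two such boxes at distance $n$ have covariance $O(n^{2d-\gamma})$. Comparing this with $(n^{d-1})^2$ and with $n^2$ gives the thresholds $2$ and $2(d-1)$.

To turn this count into a proof we use Newman's covariance inequality \cite{Ne}. Applied to indicators of crossing events, it would require $\gamma>2d$. We apply it instead to minimal cuts and passage times, which are large and change by at most one when an edge is altered. The renormalization must then preserve these quantities up to errors that are summable over the scales. For cuts we achieve this by using slightly elongated boxes. The use of two distant bad boxes is classical, see e.g.\ \cite{DRS}. Positivity of passage times under other decoupling assumptions is proved in \cite{AP}, and the idea of controlling large conductances by a passage time goes back to \cite{BD}.

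The renormalization gives isoperimetry only for sets of positive density, and gives no bound on the depth of traps. No Harnack inequality is available, so we cannot chain along small balls as in \cite{AH}. We work with medians in concentric cubes instead. For the corrector \cite{Ko,KV} we combine a pointwise inequality of Haj{\l}asz type \cite{Ha} with Lipschitz truncation \cite{AF}. For the heat kernel we adapt the logarithmic estimate of Nash and Moser \cite{Na,Mo}.

Section~\ref{sec:ms} contains the multi-scale estimates. Theorems \ref{thm:qip} and \ref{thm:hk} are proved in Sections \ref{sec:qip} and \ref{sec:hk}, Corollary~\ref{cor:green} in Section~\ref{sec:green}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Multi-scale estimates under positive association}\label{sec:ms}

In this section distances and diameters refer to $|\cdot|_\infty$. The edges of a box are those with both endpoints in it. For a threshold $s$ we put $\eta(e)=\one_{\{\om(e)\le s\}}$. Assumption~\ref{asm:mix} enters only through the following form of Newman's inequality.

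\begin{lemma}\label{lem:newman}
Let $U,U'$ be boxes of diameter at most $n$ and at distance at least $n$. Let $F,F'$ be functions of $\eta$ on the edges of $U$ and $U'$, respectively, which change by at most one when a single $\eta(e)$ is changed. Then, for $u\in\R$ and $v>0$,
\[
\PP[F\le u-v,\ F'\le u-v]\le\PP[F<u]\,\PP[F'<u]+Cv^{-2}n^{2d-\gamma},
\]
where $C$ does not depend on $s$.
\end{lemma}

\begin{proof}
Let $W,W'$ be the sums of $\eta(e)$ over the edges of $U,U'$. Put $f=v\wedge(u-F)_+$ and $f'=v\wedge(u-F')_+$. The functions $W\pm f$ and $W'\pm f'$ are non-increasing in $\om$. Hence
\[
0\le\cov(W+f,W'-f')+\cov(W-f,W'+f')=2\cov(W,W')-2\cov(f,f').
\]
Now use $\cov(W,W')\le Cn^{2d-\gamma}$ and $v\one_{\{F\le u-v\}}\le f\le v\one_{\{F<u\}}$.
\end{proof}

We also need an elementary fact about grids. A \emph{line} is a maximal axis-parallel row of sites.

\begin{lemma}\label{lem:grid}
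Let $H,L\subset\{1,\dots,K\}^j$ be disjoint sets of densities $h$ and $l$, and let $\rho=1-h-l$. Let $f_i$ be the fraction of lines in direction $i$ that meet both $H$ and $L$. Then $\sum_if_i\ge hl-(j+1)\rho$. In particular, a set of density $h$ has at least $h(1-h)K^{j-1}$ boundary edges in the grid.
\end{lemma}

\begin{proof}
Let $Z_0,Z_j$ be independent uniform sites. Let $Z_i$ have the first $i$ coordinates of $Z_j$ and the remaining coordinates of $Z_0$. Each $Z_i$ is uniform. With probability at least $hl-(j+1)\rho$ we have $Z_0\in H$, $Z_j\in L$, and $Z_i\in H\cup L$ for all $i$. Then $Z_{i-1}\in H$ and $Z_i\in L$ for some $i$. These two sites lie on a uniformly distributed line in direction $i$.
\end{proof}

Both renormalizations use the same scales. Given $\alpha\in(0,1/2]$, $h_0>0$ and a large even integer $w_0$, put
\[
\beta=\frac{\alpha}{10d},\quad K_k=\lceil w_k^\beta\rceil,\quad w_{k+1}=K_kw_k,\quad\delta_k=2^{-k-4},\quad h_{k+1}=(1-\delta_k)^2h_k.
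\]
Then $h_k\ge3h_0/4$ and $w_k\ge w_0^{(1+\beta)^k}$. Consequently, any sequence of size $\exp(O(1+k^2))$ that does not depend on $w_0$ is at most $w_k^\beta$ for all $k$, once $w_0$ is large. We use this repeatedly. For large $w_0$, induction also shows that
\begin{equation}\label{eq:rec}
p_0\le w_0^{-\alpha}\quad\text{and}\quad p_{k+1}\le w_k^{2(d+1)\beta}\big(p_k^2+w_k^{\beta-2\alpha}\big)\quad(k\ge0)
\end{equation}
imply $p_k\le w_k^{-\alpha}$ for all $k$.

The next proposition excludes walls. It is the main step of the paper.

\begin{proposition}\label{prop:cut}
Suppose that Assumptions \ref{asm:erg} and \ref{asm:mix} hold with $\gamma>2$, and let $\alpha=\frac12\min\{1,\gamma-2\}$. For each $a\in(0,1/4]$ there are $s,c_a,C_a>0$ such that the following holds for any cube $\Lambda$ of side $n$, with probability at least $1-C_an^{-\alpha/2}$. Every $S\subset\Lambda$ with density in $[a,1-a]$ is joined to $\Lambda\setminus S$ by at least $c_an^{d-1}$ edges of conductance greater than $s$.
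\end{proposition}

\begin{proof}
Call $e$ open if $\om(e)>s$. The \emph{cost} of $S$ in a region is the number of open edges of that region with exactly one endpoint in $S$. Set
\[
a_k=\tfrac a2(1-2^{-k-1}),\qquad\Delta_k=a_{k+1}-a_k=a2^{-k-3},\qquad m_k=\lceil2^{13}d/a\rceil4^k,
\]
and $A_0=1$, $A_{k+1}=m_kA_k$, $\ell_k=A_kw_k$, $h_0=a/8$. Note that $\log A_k=O(1+k^2)$.

A \emph{$k$-box in direction $i$} has side $\ell_k$ in direction $i$ and side $w_k$ in the other directions. Given $S$, call a $k$-box \emph{high} if $S$ has density greater than $1-a_k$ in it, \emph{low} if the density is less than $a_k$, and \emph{balanced} otherwise. For a $k$-box $B$ let
\[
F_k(B)=w_k^{1-d}\min\{\text{cost of $S$ in $B$}:\ S\text{ such that $B$ is balanced}\}.
\]
Let $p_k$ be the maximum over directions of $\PP[F_k(B)<h_k]$. By Lemma~\ref{lem:grid}, $F_0(B)\ge h_0$ when all edges of $B$ are open. After fixing $w_0$ we may therefore choose $s$ so small that $p_0\le w_0^{-\alpha}$.

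Consider two disjoint $k$-boxes in the same direction that share a full face. Their \emph{middle box} is the translate halfway between them. Call the pair \emph{discordant} unless both boxes are high or both are low. We will use that
\begin{equation}\label{eq:disc}
\text{in a discordant pair, one of the two boxes or the middle box is balanced.}
\end{equation}
Indeed, if one box is high and the other is low, then, since $a_k<1/8$, the density in the middle box lies in $(3/8,5/8)$.

\medskip
\emph{Step 1: passing from $k$ to $k+1$.} We drop the index $k$ from $K,m,A,w,\ell,\Delta,\delta$. A $(k+1)$-box $B$ is tiled by $k$-boxes in the same direction. They form $mK$ layers of $K^{d-1}$ tiles, and also $K^{d-1}$ columns of $mK$ tiles. Call a tile, or the middle box of two adjacent tiles, \emph{bad} if $F_k\le(1-\delta)h_k$ for it. We claim that $F_{k+1}(B)\ge h_{k+1}$ unless two bad boxes are at distance at least $\ell$.

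If there are no two such boxes, all bad boxes lie in one cube of side $5\ell$. Call a layer or column \emph{spoilt} if it meets this cube. At most $6$ layers and $(6A)^{d-1}$ columns are spoilt. Put $\kappa=(1-\delta)h_kw^{d-1}$, and let $S$ be such that $B$ is balanced. By \eqref{eq:disc}, $S$ has cost at least $\kappa$ in the union of any discordant pair of tiles lying in an unspoilt layer or column. We must show that its cost in $B$ is at least $(1-\delta)\kappa K^{d-1}$, so we may assume that this cost is less than $\kappa K^{d-1}$. An edge belongs to at most $2d$ unions of adjacent tiles. Hence the unspoilt layers contain at most $2dK^{d-1}$ discordant pairs altogether.

Call an unspoilt layer high if at least half of its tiles are high, and low otherwise. Let $f$ be the fraction of its tiles that are not of the type of the layer. Suppose that the layer contains $D$ discordant pairs. By Lemma~\ref{lem:grid}, either the high tiles or the remaining tiles form a fraction at most $2DK^{2-d}$. Moreover, at most $2D$ tiles are balanced. Thus $f\le4DK^{2-d}$, and the sum of $f$ over the unspoilt layers is at most $8dK$.

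The complement of $S$ has density at least $a_k+\Delta$ in $B$, and at most $a_k+f$ in a high layer. So the number of low layers is at least
\[
\Delta mK-8dK-6\ge\Delta mK/2.
\]
Some low layer therefore has $f\le16d/(\Delta m)\le\delta/4$. By the same argument, so does some high layer. The number of unspoilt columns containing both a high and a low tile is consequently at least
\[
(1-\delta/2)K^{d-1}-(6A)^{d-1}\ge(1-\delta)K^{d-1}.
\]
Each of them contains a discordant pair, and the columns are disjoint. This proves the claim.

\medskip
\emph{Step 2: the recursion.} There are at most $(d+1)mK^d\le w^{(d+1)\beta}$ tiles and middle boxes. Apply Lemma~\ref{lem:newman} to $w^{d-1}F_k$, with $n=\ell$, $u=h_kw^{d-1}$ and $v=\delta u$. Two given boxes at distance at least $\ell$ are both bad with probability at most
\[
p_k^2+C(\delta h_k)^{-2}A^{2d-\gamma}w^{2-\gamma}\le p_k^2+w^{\beta-2\alpha}.
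\]
Together with Step 1 this gives \eqref{eq:rec}. Hence $p_k\le w_k^{-\alpha}$.

\medskip
\emph{Step 3: cubes.} We may assume that $w_{k+1}\le n<w_{k+2}$ for some $k$. Then $K\le n/w\le w^{3\beta}$. Place in $\Lambda$ a grid of $\lfloor n/\ell\rfloor^d$ disjoint cubes of side $\ell$, called blocks. They cover all but a fraction $dA/K\le a/8$ of $\Lambda$. For each direction $i$, tile each block by $k$-boxes in direction $i$. With probability at least
\[
1-Cw^{3d\beta-\alpha}\ge1-Cn^{-\alpha/2},
\]
we have $F_k\ge h_k$ for all these tiles, and for the middle boxes of all adjacent tiles in the same direction. We work on this event.

Let $S$ have density in $[a,1-a]$. We may assume that its cost in $\Lambda$ is at most $n^{d-1}$. Call a block high if all of its tiles, in all directions, are high. Define low blocks similarly, and call the other blocks mixed. A block cannot have only high tiles in one direction and only low tiles in another. By \eqref{eq:disc}, $S$ therefore has cost at least $h_kw^{d-1}$ in each mixed block. The fraction $\rho$ of mixed blocks thus satisfies
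\[
\rho\le\frac{n^{d-1}}{h_kw^{d-1}}\Big(\frac{2\ell}n\Big)^d\le\frac{(2A)^d}{h_kK}\le\frac{a^2}{32(d+1)}.
\]
Since $a_k<a/2$, the high blocks and the low blocks each form a fraction at least $a-a/8-a/2-\rho\ge a/4$.

By Lemma~\ref{lem:grid} there is a direction $i$ in which a fraction at least $a^2/(32d)$ of the lines of blocks contain both a high and a low block. Such a line is a disjoint union of $A^{d-1}$ columns of tiles in direction $i$. Each of these columns contains a discordant pair. The cost of $S$ is therefore at least
\[
\frac{a^2}{32d}\lfloor n/\ell\rfloor^{d-1}A^{d-1}h_kw^{d-1}\ge ca^3n^{d-1}.\qedhere
\]
\end{proof}

We now exclude wires. For a threshold $s$, let $T(x,y)$ be the minimum of $\sum_{e\in\pi}\eta(e)$ over lattice paths $\pi$ from $x$ to $y$.

\begin{proposition}\label{prop:path}
Under \emph{(H1)} there is $s<\infty$ such that, $\PP$-a.s., $T(0,y)\ge|y|_\infty/2$ for all but finitely many $y$.
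\end{proposition}

\begin{proof}
This time take $\alpha=\frac12\min\{1,\gamma-2(d-1)\}$, $h_0=1$ and $\ell_k=2^{k+6}w_k$. A $k$-cube is a set $B=x+[0,w_k)^d$ with $x\in w_k\Z^d$. Let $\ell_kF_k(B)$ be the minimum of $\sum_{e\in\pi}\eta(e)$ over paths from $B$ to a point at distance $\ell_k$ from $B$. It depends only on the edges of a box of diameter at most $3\ell_k$. Put $p_k=\PP[F_k(B)<h_k]$. For large $s$ we have $p_0\le w_0^{-\alpha}$.

Consider a path from a $(k+1)$-cube $B$ to distance $\ell_{k+1}$. Let $z_j$ be its first point at distance $j(\ell_k+w_k)$ from $B$. The portion between $z_j$ and $z_{j+1}$ has weight at least $\ell_kF_k(B')$, where $B'$ is the $k$-cube containing $z_j$.

Call a $k$-cube within distance $\ell_{k+1}$ of $B$ bad if $F_k\le(1-\delta_k)h_k$ for it. If no two bad cubes are at distance at least $5\ell_k$, then at most $7$ of the points $z_j$ lie in bad cubes. In that case
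\[
F_{k+1}(B)\ge(1-\delta_k)h_k\Big(\frac{\ell_k}{\ell_k+w_k}-\frac{8\ell_k}{\ell_{k+1}}\Big)\ge h_{k+1}.
\]
There are at most $w_k^{(d+1)\beta}$ relevant $k$-cubes. By Lemma~\ref{lem:newman}, two of them at distance at least $5\ell_k$ are both bad with probability at most
\[
p_k^2+C\delta_k^{-2}\ell_k^{2d-2-\gamma}\le p_k^2+w_k^{\beta-2\alpha}.
\]
Thus \eqref{eq:rec} holds, and $p_k\le w_k^{-\alpha}$.

There are at most $w_k^{4d\beta}$ $k$-cubes within distance $\ell_{k+2}$ of the origin. By Borel--Cantelli, for all large $k$ they all satisfy $F_k\ge h_k\ge3/4$. If $\ell_{k+1}\le|y|_\infty<\ell_{k+2}$, cutting paths as above gives
\[
T(0,y)\ge\tfrac34\ell_k\lfloor|y|_\infty/(\ell_k+w_k)\rfloor\ge|y|_\infty/2.\qedhere
\]
\end{proof}

We record the two consequences that will be used from now on. Let
\[
\cE(f,g)=\sum_{\{x,y\}\in E_d}\om(x,y)(f(x)-f(y))(g(x)-g(y)),\qquad\cE(f)=\cE(f,f),
\]
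and let $\cE_\Lambda$ be the same sum over the edges of $\Lambda$. For $j\ge0$ put
\[
\Lambda_j(x)=x+\big([-2^j,2^j)^d\cap\Z^d\big),\quad\Lambda_j=\Lambda_j(0),\quad D_j(f,x)=\big(2^{j(2-d)}\cE_{\Lambda_j(x)}(f)\big)^{1/2}.
\]

\begin{corollary}\label{cor:P}
Under \emph{(H1)} or \emph{(H2)} the following hold.
\begin{enumerate}
\item[(P1)] For each $a\in(0,1/4]$ there is $C_a<\infty$ such that, $\PP$-a.s., for all large $j$ and all $f$: if $f\ge u$ on a fraction at least $a$ of $\Lambda_j$, and $f\le v$ on a fraction at least $a$ of $\Lambda_j$, then $u-v\le C_aD_j(f,0)$.
\item[(P2)] There is a stationary $\R^d$-valued field $\varphi$ with $|\varphi(x)|=o(|x|)$ a.s.\ such that $\Psi(x)=x+\varphi(x)$ satisfies $\EE\sum_{y\sim0}\om(0,y)|\Psi(y)-\Psi(0)|^2<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Borel--Cantelli, the event of Proposition~\ref{prop:cut} occurs in $\Lambda_j$ for all large $j$. Apply it to $S=\{f>r\}$ for $v<r<u$ and integrate over $r$. With $n=2^{j+1}$, the Cauchy--Schwarz inequality gives
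\[
c_an^{d-1}(u-v)\le\sum_{\substack{\{x,y\}\subset\Lambda_j\\ \om(x,y)>s}}|f(x)-f(y)|\le\big(dn^d\,\cE_{\Lambda_j}(f)/s\big)^{1/2}.
\]
This is (P1).

Under (H2), (P2) holds with $\varphi=0$. Under (H1), take $s$ from Proposition~\ref{prop:path} and define
\[
\Psi_i(x)=\sup_{y\in\Z^d}\big(y_i-4T(x,y)\big),\qquad1\le i\le d.
\]
This is a.s.\ finite, and $\varphi(x)=\Psi(x)-x$ is stationary. The increment of $\Psi_i$ along $e$ vanishes if $\om(e)>s$, and has modulus at most $4$ otherwise. So the expectation in (P2) is finite and $\varphi$ is Lipschitz. For large $M$ the set $\{|\varphi|\le M\}$ has positive density. By the ergodic theorem, every $x$ lies within distance $o(|x|)$ of this set. Hence $|\varphi(x)|=o(|x|)$.
\end{proof}

\section{The invariance principle}\label{sec:qip}

We use the spatial ergodic theorem and the maximal inequality
\begin{equation}\label{eq:wiener}
\PP\Big[\sup_{j\ge0}\frac1{|\Lambda_j|}\sum_{x\in\Lambda_j}g(x)>r\Big]\le\frac{C\,\EE[g]}r
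\end{equation}
for stationary $g\ge0$, see \cite[Chapter~6]{Kr}.

\begin{lemma}\label{lem:cutoff}
Suppose that \emph{(P2)} holds. Then, $\PP$-a.s., for all large $j$ there is $\psi_j:\Z^d\to[0,1]$ with $\psi_j=1$ on $\Lambda_j$, $\psi_j=0$ off $\Lambda_{j+1}$ and $\cE(\psi_j)\le C2^{j(d-2)}$. Moreover, $X$ does not explode.
\end{lemma}

\begin{proof}
Take $\psi_j=h(2^{-j}\Psi)$, where $h:\R^d\to[0,1]$ is Lipschitz, equals one on $[-\frac54,\frac54]^d$ and vanishes off $[-\frac74,\frac74]^d$. The stated properties follow from (P2) and the ergodic theorem.

Let $\sigma$ be the explosion time and $u(x)=\mathrm E_x^\om[e^{-\sigma}]$. Then $u$ is stationary, $0\le u\le1$ and $\cL u=u$. Therefore
\[
\sum_x\theta u^2\psi_j^2=-\cE(u,u\psi_j^2)=-\cE(u\psi_j)+\sum_{\{x,y\}}\om(x,y)u(x)u(y)(\psi_j(x)-\psi_j(y))^2\le\cE(\psi_j).
\]
Dividing by $2^{jd}$ and letting $j\to\infty$ gives $\EE[\theta u^2]=0$.
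\end{proof}

It follows from the symmetry and positivity of $p^\om$ that the environment process $\tau_{X_t}\om$ is stationary, reversible and ergodic under $d\QQ=\theta\,d\PP/\EE[\theta]$. This measure is equivalent to $\PP$.

A \emph{cocycle} is a measurable field with $\Xi(\om,y)-\Xi(\om,x)=\Xi(\tau_x\om,y-x)$. The real cocycles with
\[
\|\Xi\|^2:=\EE\sum_{y\sim0}\om(0,y)\,\Xi(y)^2<\infty
\]
form a Hilbert space. For stationary $g$ put $\nabla g(x)=g(x)-g(0)$. We say that $g$ has \emph{finite energy} if $\|\nabla g\|<\infty$. No integrability of $g$ itself is required.

\begin{lemma}\label{lem:LZ}
If $g$ is stationary and has finite energy, then $t^{-1/2}\sup_{s\le t}|g(X_s)|\to0$, $\rP_0^\om$-a.s.\ for $\PP$-a.e.\ $\om$.
\end{lemma}

\begin{proof}
We work under the annealed law with $\om$ distributed according to $\QQ$. Let $f$ be bounded, stationary and of finite energy. Then $M_s=f(X_s)-f(X_0)-\int_0^s\cL f(X_r)\,dr$ is a martingale with second moment $s\|\nabla f\|^2/\EE[\theta]$. Let $\hat M$ be the same functional of the path reversed at time $t$. It has the same law as $M$, and
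\[
2(f(X_s)-f(X_0))=M_s+\hat M_{t-s}-\hat M_t
\]
at continuity times, as in \cite{LZ}. By Doob's inequality, $\sup_{s\le t}|f(X_s)-f(X_0)|^2$ has mean at most $Ct\|\nabla f\|^2$.

Fix $\delta>0$ and put $g_k=(|g|-\delta2^k)_+\wedge\delta2^k$. The intervals $(\delta2^k,\delta2^{k+1})$ are disjoint, so $\sum_k\|\nabla g_k\|^2\le\|\nabla g\|^2$. The event
\[
\sup_{s\le4^k}|g_k(X_s)-g_k(X_0)|\ge\delta2^k
\]
has probability at most $C\delta^{-2}\|\nabla g_k\|^2$, so it occurs for only finitely many $k$. Since $g_k(X_0)=0$ for large $k$, we get $\sup_{s\le4^k}|g(X_s)|<\delta2^{k+1}$ eventually.
\end{proof}

Let $L(x)$ be the smallest constant for which the implication in (P1), with $a=2^{-d-1}$, holds in $\Lambda_j(x)$ for \emph{all} $j\ge0$. The field $L$ is stationary. It is a.s.\ finite, by (P1) and because all conductances are positive. Let $\med_j(f,x)$ be the smallest median of $f$ on $\Lambda_j(x)$. If $x'\in\Lambda_j(x)$, then $\Lambda_j(x')\subset\Lambda_{j+1}(x)$, and half of the smaller cube is a fraction $2^{-d-1}$ of the larger one. Hence
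\begin{equation}\label{eq:med1}
|\med_j(f,x')-\med_{j+1}(f,x)|\le L(x)D_{j+1}(f,x).
\end{equation}
A single site is a fraction $2^{-d}$ of $\Lambda_0(x)$. Summing \eqref{eq:med1} with $x'=x$ therefore gives
\begin{equation}\label{eq:med2}
|f(x)-\med_j(f,x)|\le L(x)\sum_{i=0}^jD_i(f,x).
\end{equation}

Let $\mathcal P$ be the closure of $\{\nabla g:g\text{ has finite energy}\}$. Let $\Phi_i$ be the orthogonal projection of $\Psi_i-\Psi_i(0)$ onto $\mathcal P^\perp$. A bounded $g$ supported on $\{\mu(0)\le M\}$ has finite energy, and
\[
0=\langle\Phi_i,\nabla g\rangle=-2\,\EE\Big[g\sum_{y\sim0}\om(0,y)\Phi_i(y)\Big].
\]
Thus $\cL\Phi=0$ a.s., where $\Phi=(\Phi_1,\dots,\Phi_d)$.

\begin{proposition}\label{prop:corr}
For every $\ve>0$ there are a stationary field $G\ge0$ of finite energy and an a.s.\ finite random variable $Y$ such that
\[
|x-\Phi(x)|\le\ve|x|+G(x)+Y\qquad\text{for all }x\in\Z^d.
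\]
\end{proposition}

\begin{proof}
It suffices to treat one coordinate and to obtain the bound with $C\ve$ in place of $\ve$. Fix $L_0$ such that $\PP[L(0)\le L_0,\ |\varphi(0)|\le L_0]\ge1/2$. By the definition of $\Phi_i$, we can write
\[
\Psi_i-\Psi_i(0)-\Phi_i=\nabla g+\Xi,
\]
where $g$ has finite energy and $\|\Xi\|$ is as small as we wish. Put $M(x)=\sup_j2^{-j}D_j(\Xi,x)$. By \eqref{eq:wiener} we can arrange that the stationary set
\[
\cG=\{x:L(x)\le L_0,\ |\varphi(x)|\le L_0,\ M(x)\le\ve/(16L_0)\}
\]
has positive density.

For distinct $x,x'\in\cG$, let $j$ be minimal with $2^j>|x-x'|_\infty$. Apply \eqref{eq:med2} at $x$ with $j+1$, then \eqref{eq:med1}, and then \eqref{eq:med2} at $x'$ with $j$. This gives
\[
|\Xi(x)-\Xi(x')|\le\ve|x-x'|\le\ve|\Psi(x)-\Psi(x')|+2\ve L_0.
\]
Consequently
\[
\tilde\Xi(x)=\inf_{z\in\cG}\big(\Xi(z)+\ve|\Psi(x)-\Psi(z)|\big)
\]
is finite, and $|\tilde\Xi(x)-\tilde\Xi(y)|\le\ve|\Psi(x)-\Psi(y)|$ for all $x,y$. The difference $\zeta=\Xi-\tilde\Xi$ is defined in terms of $\cG$ and the increments of $\Xi$ and $\Psi$ only, so it is stationary. It has finite energy by (P2). Finally,
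\[
x_i-\Phi_i(x)=\varphi_i(0)-\varphi_i(x)-g(0)+(g+\zeta)(x)+\tilde\Xi(x).
\]
Since $|\varphi(x)|=o(|x|)$, the claim follows with $G=|g+\zeta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qip}]
For a.e.\ $\om$, the process $M_t=\Phi(X_t)$ is a square integrable martingale under $\rP_0^\om$. By the ergodic theorem for the environment process, almost surely
\[
\frac{\langle M\rangle_t}t\longrightarrow\Sigma^2:=\frac1{\EE[\theta]}\,\EE\sum_{y\sim0}\om(0,y)\,\Phi(y)\otimes\Phi(y).
\]
In the same way, the compensator of the sum of the squared jumps larger than $r$, divided by $t$, has a limit that tends to zero as $r\to\infty$. These are the covariance and Lindeberg conditions of the martingale invariance principle \cite{He}. Hence $n^{-1}M_{n^2t}$ converges in law to a Brownian motion with covariance $\Sigma^2$.

For $\ve\le1/2$, Proposition~\ref{prop:corr} and Lemma~\ref{lem:LZ} give
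\[
\sup_{s\le t}|X_s-M_s|\le2\ve\sup_{s\le t}|M_s|+o(\sqrt t).
\]
As $\ve$ is arbitrary, $X$ has the same limit as $M$.

Suppose that $\xi\cdot\Sigma^2\xi=0$ for a unit vector $\xi$. Then $\xi\cdot\Phi=0$ everywhere, a.s. Proposition~\ref{prop:corr} yields $n|\xi_i|\le\ve n+G(ne_i)+Y$ for each unit coordinate vector $e_i$. By Poincar\'e recurrence, $\liminf_nG(ne_i)<\infty$. So $|\xi_i|\le\ve$ for all $i$ and $\ve$, which is impossible.
\end{proof}

\section{Heat kernel lower bounds}\label{sec:hk}

Write $p_s(z)=p^\om(s,0,z)$. We first prove a near-diagonal bound for a positive fraction of times and sites. For $A\ge1$, let $j(t)$ be the smallest $j\ge0$ with $2^j\ge A\sqrt t$.

\begin{proposition}\label{prop:spread}
There are $A\ge1$ and $b\in(0,1/2]$ such that, $\PP$-a.s., the following holds for all large $t$. For a set of times $s\in[0,t]$ of measure at least $t/4$, we have $p_s\ge bt^{-d/2}$ on a fraction at least $b$ of $\Lambda_{j(t)}$.
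\end{proposition}

\begin{proof}
Let $\cG$ be the set of $x$ such that $L(x)\le L_0$, $L_0^{-1}\le\theta(x)\le L_0$ and, for every $j$, at most a quarter of the sites in $\Lambda_j(x)$ have $\theta<L_0^{-1}$. By \eqref{eq:wiener} we can fix $L_0$ with $\QQ[0\in\cG]\ge0.9$.

\medskip
\emph{Step 1.} For $0<\lambda\le L_0$ put $h(u)=(u-\lambda)_+\wedge\lambda$, $H(u)=\int_0^uh$ and $f_s=h(p_s)$. Since $h$ is non-decreasing and $1$-Lipschitz,
\[
\frac d{ds}\sum_z\theta(z)H(p_s(z))=-\cE(p_s,f_s)\le-\cE(f_s).
\]
As $H(u)\le\lambda u$, this gives $\int_0^\infty\cE(f_s)\,ds\le\lambda$.

At most $L_0/\lambda$ sites have both $\theta\ge L_0^{-1}$ and $f_s>0$. Let $j$ be minimal with $|\Lambda_j|>4L_0/\lambda$, so that $4^j\le C\lambda^{-2/d}$. Then $\med_j(f_s,x)=0$ for all $x\in\cG$. We have $\sum_xD_i(f,x)^2\le2^d4^i\cE(f)$. Hence \eqref{eq:med2} and Minkowski's inequality give
\[
\lambda^2\,|\cG\cap\{p_s\ge2\lambda\}|\le\sum_{x\in\cG}f_s(x)^2\le C\lambda^{-2/d}\cE(f_s).
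\]
Therefore
\[
\int_0^\infty\rP_0^\om[X_s\in\cG,\ 2\lambda\le p_s(X_s)<4\lambda]\,ds\le C\lambda^{-2/d}.
\]
On $\cG$ we have $p_s\le L_0$. Summing over dyadic levels, we find a constant $C_0$ such that, for all $t>0$,
\begin{equation}\label{eq:high}
\frac1t\int_0^t\rP_0^\om[X_s\in\cG,\ p_s(X_s)\ge C_0t^{-d/2}]\,ds\le0.1.
\end{equation}

\emph{Step 2.} By Theorem~\ref{thm:qip} we can fix $A$ such that, for large $t$, the walk leaves $\Lambda_{j(t)}$ by time $t$ with probability at most $0.1$. By the ergodic theorem, $t^{-1}\int_0^t\rP^\om_0[X_s\in\cG]\,ds\ge0.8$ for large $t$. Together with \eqref{eq:high}, this shows that
\[
\rP_0^\om\big[X_s\in\cG\cap\Lambda_{j(t)},\ p_s(X_s)<C_0t^{-d/2}\big]\ge1/4
\]
for a set of $s\in[0,t]$ of measure at least $t/4$. If $b$ is small, the sites with $p_s<bt^{-d/2}$ contribute at most $1/8$ to this probability. Each of the other sites contributes at most $C_0L_0t^{-d/2}$, so there are at least $ct^{d/2}$ of them. Decreasing $b$ completes the proof.
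\end{proof}

The next proposition passes from one cube to the next. Put $a_*=2^{-d-2}$.

\begin{proposition}\label{prop:prop}
For every $b>0$ there is $C<\infty$ such that, $\PP$-a.s., the following holds for all large $j$, with $R=2^j$. Let $\lambda>0$, $t_0\ge0$ and $0<T\le R^2$. Suppose that, for a set of times $s\in[t_0,t_0+T]$ of measure at least $T/4$, we have $p_s\ge\lambda$ on a fraction at least $b$ of $\Lambda_j$. Then, for every $s\in[t_0+T,t_0+T+R^2]$,
\[
p_s\ge\lambda\exp(-CR^2/T)\quad\text{on a fraction at least $1-a_*$ of $\Lambda_{j+1}$}.
\]
\end{proposition}

\begin{proof}
Write $\theta(Z)=\sum_{z\in Z}\theta(z)$. We first fix two constants, using the ergodic theorem. Since $\theta>0$, there is $\delta>0$ such that, for large $j$, any $Z\subset\Lambda_{j+1}$ with $\theta(Z)\le4\delta R^d$ has density at most $a_*$. Since $\theta$ is integrable, there is $a\le\min\{1/4,4^{-d}b\}$ such that, for large $j$, any $Z\subset\Lambda_{j+2}$ of density at most $a$ has $\theta(Z)\le\delta R^d$. We also have $\theta(\Lambda_{j+3})\le CR^d$.

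Let $H=C'R^2/T$, with $C'\ge2$ to be chosen, and define
\[
q_s=(p_s+\lambda e^{-H})\wedge\lambda,\qquad g_s=\log(\lambda/q_s)\in[0,H],\qquad G_i(s)=\sum_z\theta\,\psi_i^2\,g_s,
\]
where $\psi_i$ is the cutoff from Lemma~\ref{lem:cutoff}. As a minimum of two solutions, $q$ satisfies $\partial_sq\ge\cL q$ for a.e.\ $s$. With $\rho=q_s(y)/q_s(x)$, we get
\begin{align*}
G_i'(s)\le\cE(q_s,\psi_i^2/q_s)=\sum_{\{x,y\}}\om(x,y)\Big[(\psi_i(x)-\psi_i(y))^2-\big(\psi_i(x)\rho^{1/2}-\psi_i(y)\rho^{-1/2}\big)^2\Big].
\end{align*}
Since $|\rho^{1/2}-\rho^{-1/2}|\ge|\log\rho|$, it follows that
\begin{equation}\label{eq:log}
G_i'(s)\le CR^{d-2}-\cE_{\Lambda_i}(g_s),\qquad i\in\{j+1,j+2\}.
\end{equation}

Taking $i=j+2$ gives $\int_{t_0}^{t_0+T}\cE_{\Lambda_{j+2}}(g_s)\,ds\le CHR^d$. So there is a time $s_0$ in the given set with $D_{j+2}(g_{s_0},0)^2\le CHR^2/T=CH^2/C'$. The function $g_{s_0}$ vanishes on a fraction at least $a$ of $\Lambda_{j+2}$. By (P1), $g_{s_0}\le CH/\sqrt{C'}$ on all but a fraction $a$ of $\Lambda_{j+2}$.

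Now use \eqref{eq:log} with $i=j+1$. For $s_0\le s\le s_0+2R^2$,
\[
G_{j+1}(s)\le\big(CH/\sqrt{C'}+\delta H+C\big)R^d\le2\delta HR^d,
\]
provided that $C'$ is large. Thus $\theta(\Lambda_{j+1}\cap\{g_s>H/2\})\le4\delta R^d$, and this set has density at most $a_*$. On the rest of $\Lambda_{j+1}$ we have $p_s\ge\lambda(e^{-H/2}-e^{-H})\ge\lambda e^{-H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
\emph{Step 1: chaining along concentric cubes.} Let $t$ be large, $j_0=j(t)$ and $J>j_0$. Apply Proposition~\ref{prop:prop} with $j=j_0$, $t_0=0$ and $T=t$, using Proposition~\ref{prop:spread}. It shows that $p_s\ge ct^{-d/2}$ on a fraction at least $1-a_*$ of $\Lambda_{j_0+1}$, for all $s\in[t,2t]$.

Next apply Proposition~\ref{prop:prop} successively for $j=j_0+1,\dots,J-1$. Use consecutive time intervals of lengths $T_j=t2^{j-J}$, the first of which starts at time $t$. The conclusion of each step remains valid for a time at least $t$, so it supplies the hypothesis of the next step. The intervals have total length less than $t$, and $\sum_{j<J}4^j/T_j\le4^J/t$.

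By stationarity, there is therefore a finite stationary field $N'$ such that, for $t\ge N'(x)$ and $J>j(t)$,
\begin{equation}\label{eq:most}
p^\om(2t,x,\cdot)\ge ct^{-d/2}e^{-C4^J/t}\quad\text{on a fraction at least $1-a_*$ of $\Lambda_J(x)$}.
\end{equation}
After enlarging $N'$ we may also assume that $N'\ge1$, and that $\theta\ge c$ on three quarters of each such cube.

\medskip
\emph{Step 2: joining two points.} Let $t\ge N'(x)\vee N'(y)$. Let $J$ be minimal with $J>j(t)$ and $2^J>|x-y|_\infty$. Then $\Lambda_J(x)\subset\Lambda_{J+1}(y)$ and $t\le4^J\le C(t+|x-y|^2)$. Apply \eqref{eq:most} at $x$ with $J$ and at $y$ with $J+1$. On a fraction at least $1-a_*-2^da_*-1/4\ge1/4$ of $\Lambda_J(x)$, both bounds hold and $\theta\ge c$. Hence
\[
p^\om(4t,x,y)=\sum_zp^\om(2t,x,z)\,p^\om(2t,y,z)\,\theta(z)\ge c\,2^{Jd}t^{-d}e^{-C4^J/t}\ge ct^{-d/2}e^{-C|x-y|^2/t}.
\]
This proves \eqref{eq:hk} with $N=4N'$.
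\end{proof}

\section{Green kernel estimates}\label{sec:green}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
For the first bound, integrate \eqref{eq:hk} over $t\ge|x-y|^2$. For the second, choose $M\ge1$ with $\PP[N(0)>M]\le1/4$. Then $N(x)\vee N(y)\le M$ with probability at least $1/2$. On this event, integrate \eqref{eq:hk} over $t\ge M|x-y|^2$.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

In both examples the conductances are monotone, translation covariant functions of a stationary Poisson process. They are therefore ergodic and satisfy the FKG inequality \cite[Theorem~20.4]{LP}. It suffices to check Assumption~\ref{asm:mix}(ii) for large $r=|e-e'|$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
For $k\ge1$ let $R_k=2^k$. Take independent Poisson processes of pairs $(z,\rho)\in\R^d\times[R_k,2R_k]$, with intensities $R_k^{-d-1}dz\,d\rho$. We regard $(z,\rho)$ as a sphere of level $k$. It \emph{cuts} an edge if exactly one endpoint lies inside it. Let $\om(e)=k^{-2}2^{-k}$, where $k$ is the highest level of a sphere cutting $e$, and let $\om(e)=1$ if there is no such sphere.

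The mean number of level $k$ spheres cutting $e$ is at most $C/R_k$. So $\om(e)>0$ a.s., and $\EE[\om(e)^{-q}]<\infty$ for $q<1$.

Suppose that a level $k$ sphere cuts both $e$ and $e'$, and let $x,x'$ be endpoints of these edges. Then $r\le CR_k$, $|z-x|\le CR_k$ and $\big||z-x|^2-|z-x'|^2\big|\le CR_k$. This confines $z$ to a slab of width $CR_k/r$, and hence to a set of volume at most $CR_k^d/r$. Given $z$, the radius lies in an interval of length at most one. The mean number of spheres cutting both edges is thus at most
\[
\sum_{k:\,CR_k\ge r}\frac C{R_kr}\le Cr^{-2}.
\]
For $s<1$, the event $\{\om(e)>s\}$ says that no sphere above a certain level cuts $e$. The covariance of two such events is at most the mean number of common spheres. So Assumption~\ref{asm:mix} holds with $\gamma=2$.

Put $t_k=kR_k^2$. Since (P2) holds with $\varphi=0$, the environment process is stationary under $\QQ$. The expected number of jumps up to time $t_k$ across edges cut by level $k$ spheres is therefore at most $Ct_kk^{-2}2^{-k}/R_k=C/k$. The probability that the origin lies inside a level $k$ sphere is bounded below uniformly in $k$, under $\PP$ and hence under $\QQ$. On that event, the walk needs such a jump to reach distance $\sqrt{t_k}>4R_k$, for $k>16$. By Markov's inequality,
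\[
\liminf_{k\to\infty}\QQ\big[\rP_0^\om[|X_{t_k}|\ge\sqrt{t_k}]\le k^{-1/2}\big]>0.
\]
So $\liminf_{t\to\infty}\rP^\om_0[|X_t|\ge\sqrt t]=0$ with positive probability. This rules out a non-degenerate Brownian limit. It also rules out \eqref{eq:hk}, as one sees by summing over the sites with $\sqrt t\le|y|\le2\sqrt t$ at which $N$ and $1/\theta$ are bounded by a large constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We choose $1\le R_1<R_2<\dots$ with $R_{k+1}\ge2R_k$, and $1<b_1<b_2<\dots$, in Step 2 below. Let $\Pi_k$ be independent Poisson processes on $\R^d$ with intensities $uR_k^{-d}$. Join two points of $\Pi_k$ by a segment if they are within distance $R_k$. We fix $u$ so large that this graph has an infinite component, see \cite{MR}. Let $W_k$ be the set of edges of the closed unit lattice cubes that meet one of these segments. Let $\om(e)=b_k$, where $k$ is the largest index with $e\in W_k$, and let $\om(e)=1$ if there is none.

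\medskip
\emph{Step 1: correlations.} Write $R=R_k$. Given $z\in\Pi_k$, the mean number of segments from $z$ that pass within a bounded distance of $e$ is at most $C(1+|z-e|)^{1-d}\one_{\{|z-e|\le CR\}}$. Hence $\PP[e\in W_k]\le CR^{1-d}$, and $\om(e)<\infty$ a.s.

The events $\{e\in W_k\}$ and $\{e'\in W_k\}$ are independent if $r>CR$. Otherwise we bound the probability of their intersection by the Mecke formula. There are three cases.
\begin{itemize}
\item Two segments without a common endpoint contribute at most $CR^{2-2d}$.
\item Two segments with a common endpoint contribute at most
\[
CR^{-d}\int_{\R^d}(1+|z-e|)^{1-d}(1+|z-e'|)^{1-d}\,dz\le CR^{-d}r^{2-d},
\]
since $d\ge3$.
\item The lines passing within a bounded distance of both edges have invariant measure at most $Cr^{1-d}$. By the Blaschke--Petkantschin formula, single segments contribute at most $CR^{-2d}R^{d+1}r^{1-d}$.
\end{itemize}
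Each term is at most $C(Rr)^{1-d}$. For $s\ge1$, the event $\{\om(e)\le s\}$ is the intersection of the independent events $\{e\notin W_k\}$ over all $k$ with $b_k>s$. The covariance in Assumption~\ref{asm:mix} is therefore at most
\[
\sum_{k:\,CR_k\ge r}C(R_kr)^{1-d}\le Cr^{2-2d}.
\]

\medskip
\emph{Step 2: choice of the parameters.} Suppose that $R_1,\dots,R_k$ and $b_1,\dots,b_{k-1}$ have been chosen. Let $\om^{(k)}$ be the environment built from the first $k$ levels. Let $\mathcal C$ be the union of the infinite components of $W_k$, and let $\sigma$ be the hitting time of $\mathcal C$ by the VSRW in $\om^{(k)}$. The Dirichlet principle for the stationary environment process, defined on the space of the Poisson processes, gives
\[
\EE\,\mathrm E_0^{\om^{(k)}}[e^{-\sigma/t}]=\inf\Big\{\EE[f^2]+\frac t2\|\nabla f\|^2:\ f=1\text{ on }\{0\in\mathcal C\}\Big\}.
\]
The right-hand side increases with the conductances. So it is at least its value for the simple random walk, which tends to one as $t\to\infty$ because $\mathcal C$ has positive density. Hence there is $t_k\ge k$, not depending on $b_k$, such that $\sigma\le t_k$ with annealed probability at least $0.9$.

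Let $B$ be the ball of radius $k\sqrt{t_k+1}$ about the origin. Jumps along edges outside $W_k$ occur at a rate bounded independently of $b_k$. As $b_k\to\infty$, the walk started from any site of $\mathcal C\cap B$ therefore leaves $B$ within unit time with probability tending to one. Choose $b_k$ such that the walk in $\om^{(k)}$ leaves $B$ by time $t_k+1$ with annealed probability at least $0.8$. Then choose $R_{k+1}$ so large that, whatever the later choices, $\om=\om^{(k)}$ on all edges touching $B$ with probability at least $0.9$.

For every $k$, the walk in $\om$ now reaches distance $k\sqrt{t_k+1}$ by time $t_k+1$ with annealed probability at least $0.7$. So the rescaled walk is not tight.
\end{proof}

\end{document}
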